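\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}\newcommand{\cO}{\mathcal O}\newcommand{\fm}{\mathfrak m}
\newcommand{\I}{\mathrm I}\newcommand{\II}{\mathrm{II}}\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}\newcommand{\V}{\mathrm V}\newcommand{\VI}{\mathrm{VI}}
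\newcommand{\VII}{\mathrm{VII}}\newcommand{\VIII}{\mathrm{VIII}}\newcommand{\IX}{\mathrm{IX}}
\newcommand{\hy}{\textup{-}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\bc}{bc}

\title{Reduction types of genus $2$ curves: the wild case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G20, Secondary: 14D10, 14G20, 14H45}

\begin{document}

\begin{abstract}
Aylward, Cowland Kellock, Dokchitser and Lupoian have tabulated local invariants of genus 2 curves by reduction type. Some of their entries require odd residue characteristic and tame reduction. We remove these restrictions for the potential stable type, the minimal discriminant and the N\'eron exterior form, and we remove tameness for cluster pictures. In residue characteristic 2 we find exactly which stable types occur in each Namikawa--Ueno family. For thirteen families the tame answer never occurs.
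\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper works out what the reduction type of a genus 2 curve says about its local invariants when the reduction is wild or the residue characteristic is 2. We start from the tables of Aylward, Cowland Kellock, Dokchitser and Lupoian, whose main theorem \cite[Thm.~1.1]{ACDL} covers eight invariants. Four are given without restriction. The fifth, the Birch--Swinnerton-Dyer factor $v(\omega_{\min}/\omega^0)$, excludes residue characteristic 2. The potential stable type, the minimal discriminant and the cluster pictures require tame reduction as well. These hypotheses cannot simply be deleted, and we find the statements that hold without them.

Fix a complete discrete valuation ring $R$ with fraction field $K$, valuation $v$ and algebraically closed residue field $k$ of characteristic $p>0$. Put $e=v(p)$, so that $e=\infty$ in equal characteristic. For a genus 2 curve $C/K$, write $c(C)=-v(\omega_{\min}/\omega^0)$ and let $\sw(C)$ be the wild part of the conductor exponent. The word \emph{tabulated} always refers to \cite{ACDL}. We write $c_T$ and $\Delta_T$ for the tabulated values of $c(C)$ and $v(\Delta_{\min})$ for the reduction type $T$. Further conventions are in \S\ref{ss:notation}.

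\begin{theorem}\label{thm:main}
Let $C/K$ be any curve of genus $2$, and let $T$ be its reduction type.
\begin{enumerate}
\item If $p=2$, the potential stable type of $C$ is one of those given for $T$ in Table 1. No row can be shortened: there is an absolute constant $e_0$ such that, in a row with several entries, every entry occurs in every family of that row over every $K$ with $p=2$ and $e_0\le e\le\infty$.
\item If $p\ne2$, the potential stable type is the tabulated one, unless $p=3$ and $T$ appears in Table 2. That table gives the exact possibilities for each $T$ and each $K$.
\item If $p\ne2$, the cluster pictures of the curves of type $T$ over $K$ are exactly the deformations (Definition \ref{def:deform}) of the tabulated ones.
\item We have $c(C)=c_T$, unless $p=2$ and $T=2\cK\hy t$. In that case the values of $c(C)$ that occur over $K$ are exactly those in Table 3.
\item In all cases $v(\Delta_{\min})=\Delta_T+\sw(C)+11\,(c(C)-c_T)$.
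\end{enumerate}
\end{theorem}

The tables are in \S\ref{s:tables}. The sharpness in (1) concerns families: we do not decide for which values of the family parameters, or for which small $e$, a given entry occurs. We do not treat cluster pictures for $p=2$.

The main new results are (1), (3) and the exceptional case of (4). They relate to earlier work as follows.
\begin{itemize}
\item Liu \cite{L1} reads the potential stable type of a given equation from its Igusa invariants, for every $p$; see also \cite{FY} for $p=2$. Part (1) instead starts from the reduction type. For the corresponding question on elliptic curves see Lorenzini \cite{Lo}.
\item Liu's algorithm \cite{L2} for the reduction type covers $p=3,5$ and is organised by potential stable type, so the lists of types in (2) should be credited to it. Here they follow from (3). Regular models of wild hyperelliptic curves for odd $p$ are constructed in \cite{Mu,OSr}.
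\item That $c(C)$ usually keeps its tabulated value for $p=2$ is due to Liu (see \cite[\S7]{ACDL}, \cite[Remarque 6]{L3} and \cite{L4}). We include a short proof, based on the description of genus 2 fibrations by their canonical algebras, which is familiar over $\C$ \cite{Ho,CP}. Part (5) combines (4) with the conductor--discriminant formula of Ueno, Saito and Liu.
\end{itemize}

\subsection{Potential stable types for $p=2$}
We treat the two kinds of node on the stable curve separately. Separating nodes are forced by an Euler characteristic formula on the regular model (Lemma \ref{lem:euler}). Near a non-separating node the curve is isomorphic to a conic, which forces a loop or a $D_n$-shaped tail in the special fibre (Proposition \ref{prop:node}). These two facts give all but a few of the restrictions in Table 1. Explicit curves then show that there are no more.

\subsection{Examples and applications}

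\begin{example}[The tame answer can be impossible]
By Table 1, when $p=2$ no curve in any of the thirteen families
\begin{gather*}
\II,\quad \IV,\quad \V,\quad \V^*,\quad \VI,\quad \III\hy\II_l,\quad \III^*\hy\II_l,\quad \III\hy\II^*_l,\quad \III^*\hy\II_l^*,\\
\II_{l-0},\quad \I^*_{l-m-0},\quad \II_{l-m}(\mathrm{p182}),\quad 2\I_m\hy0
\end{gather*}
has the tabulated potential stable type. At the other extreme, three families contain all seven stable types.
\end{example}

\begin{example}[BSD data]
Let $p=2$, $e=1$ and $t\ge3$. For type $2\II\hy t$ the possible values of $c(C)$ are $1,2,t-1$ and $t$. The tabulated value is $t+1$.
\end{example}

\begin{example}[One picture, two types]
Over $\Q_5$, both $y^2=x^5+5$ and $y^2=x(x^2+5)^2-25$ have a single proper cluster, of depth $\frac9{20}=\frac15+\frac5{20}=\frac25+\frac1{20}$. Their types are $\VIII\hy1$ and $\IX\hy1$. So a wild cluster picture need not determine the reduction type.
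\end{example}

\subsection{Outline of the paper}
In \S\ref{s:types} we single out a configuration in the special fibre that is used throughout. Odd $p$ is treated in \S\ref{s:clusters}, volume forms and discriminants in \S\ref{s:disc}, and stable types for $p=2$ in \S\ref{s:stable}. The proof is assembled in \S\ref{s:proof}.

\subsection{Notation, terminology and conventions}\label{ss:notation}
We write $\pi$ for a uniformiser, $\fm=\pi R$, and $\iota$ for the hyperelliptic involution. Weierstrass equations have the form $y^2+hy=f$ with $\deg h\le3$ and $\deg f\le6$, and we take $h=0$ for odd $p$. An integral equation of minimal discriminant defines $\Delta_{\min}$ and $\omega_{\min}=\frac{dx}{2y+h}\wedge\frac{x\,dx}{2y+h}$. The N\'eron exterior form is $\omega^0$.

Reduction types carry the Namikawa--Ueno labels \cite{NU} used in \cite{ACDL}. Their list is complete for every $p$ \cite[\S2]{ACDL}, and the normal crossings fibres are drawn in \cite{D2}. The letter $\cK$ denotes a Kodaira symbol. In labels built from $\I$ or $\I^*$, the indices $l,m,n$ are positive. Type $\II$ is $2\I_0\hy0$. The labels $\II^*_{t-m}$ and $2\I_m\hy t$ describe the same fibre, as do $\II^*_{t-0}$ and $2\I_0\hy t$. For odd $p$ they are told apart by the potential stable type, and for $p=2$ we use only the second label.

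Stable types are written in brackets: (I) smooth; (II) and (III) irreducible with one and two nodes; (IV) two lines meeting three times; (V), (VI) and (VII) two curves of arithmetic genus 1 meeting once, of which none, one and both are nodal. We call $C$ \emph{separated} if its potential stable type is (V), (VI) or (VII). The \emph{tube} of a closed subset of a special fibre is its preimage in the analytic curve.

\section{Reduction types}\label{s:types}

\begin{defn}
A \emph{$j$-fork} in a regular model consists of three smooth rational $(-2)$-curves: two leaves of multiplicity $j$ and a centre of multiplicity $2j$. The centre must meet the rest of the fibre transversally in three points, one on each leaf and one on a component of multiplicity $2j$.
\end{defn}

A fork in any regular model of $C$ survives in the minimal one. Indeed, if its neighbour could be contracted, then contracting the centre next would leave two $(-1)$-curves that meet, which is impossible in positive genus. By inspection of the classification, forks occur only as follows.
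\begin{itemize}
\item There are one, two and three 1-forks in $\I^*_{l-0-0}$, $\I^*_{l-m-0}$ and $\I^*_{l-m-n}$ respectively. There is at most one in each of the four families $\cK\hy\II^*_l$. There is one in $\II_{l-m}$(p182) and in $2\cK\hy t$ for $t\ge1$. In $\cK_1\hy\cK_2\hy t$ there is one for each $\cK_i$ of the form $\I_n^*$.
\item There is a 2-fork in $\III_l$(p182) and in $2\I_m^*\hy t$, and a 3-fork in $\III^*_l$.
\end{itemize}
Forks are produced by Step 7 of Tate's algorithm \cite{Ta}, which we need in the following form.

\begin{lemma}\label{lem:D}
Suppose that a model of a smooth curve has completed local ring $B/(F)$ at a closed point, where $B$ is regular with parameters $\varpi,u,w$ and
\[F\equiv u^2+\beta\varpi w^2 \bmod(\varpi u,\varpi^2),\qquad \beta\in B^\times.\]
Suppose that $\pi$ is a unit times $\varpi^j$. Then the point is a rational double point $D_n$ with $n\ge3$ (where $D_3=A_3$). Its resolution is a $j$-fork, joined to the curve $u=\varpi=0$ by a chain of multiplicity $2j$.

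If $B=R[[u,w]]$ and $\varpi=\pi$, then $F$ has a zero $P\in\fm\times\fm$, and for any such zero
\[n=\min\bigl(2v(F_u(P))+1,\ 2v(F_w(P))\bigr).\]
\end{lemma}

\begin{proof}
Write $F=u^2+\beta\varpi w^2+\gamma\varpi u+\delta\varpi^2$ and blow up the point. The strict transform of $u=\varpi=0$ passes through an $A_1$ point, which is resolved by a curve of multiplicity $2j$. If $u^2+\gamma u+\delta$ has distinct roots in $k$, there are two exceptional lines of multiplicity $j$ and no other singularity, so $n=3$.

Otherwise translate $u$ so that $\gamma$ and $\delta$ are non-units. The exceptional line has multiplicity $2j$. On the chart $(u,w)=\varpi(u_1,w_1)$ the equation is $u_1^2+\varpi r(w_1)$ modulo $(\varpi u_1,\varpi^2)$, with $r$ quadratic. If $r$ has distinct roots in $k$, we get two $A_1$ points and $n=4$. If not, we get one point of the original form, whose index is $n-2$. All these surfaces are normal, so the process ends by resolution of singularities.

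In the last assertion the leaves have multiplicity 1, so $P$ exists. Move it to the origin. The first case above is then $v(F_u)=1$, and the second is $v(F_u)\ge2=v(F_w)$. In the third case both valuations drop by 1. The formula follows by induction.
\end{proof}

The lemma also gives a fork when the singularity lies on a normal affine formal model of an affinoid subdomain of $C$, since that formal model is open in the completion of a normal model of $C$. Disjoint affinoids give distinct forks.

\section{Cluster pictures}\label{s:clusters}

In this section $p$ is odd, and the \emph{distance} between two roots means the valuation of their difference. Put
\[S(e)=\{\sigma\in\Z:0<\sigma<pe,\ p\nmid\sigma\}\cup\{pe\},\]
omitting $pe$ if $e=\infty$. Differentiating an Eisenstein polynomial shows that $S(e)$ is the set of Swan conductors $v(\operatorname{disc}L/K)-(p-1)$ of separable extensions $L/K$ of degree $p$.

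Every tabulated picture $\Sigma$ is realised over $\C((\pi))$, where the Galois group of the roots is cyclic. A \emph{packet} is a non-trivial orbit of its Sylow $p$-subgroup. A packet consists of $p$ roots at a common distance $d$, and there are at most two packets. Two packets are \emph{entangled} if their roots pair off into three twins. This happens exactly for $\III_l$(p184) and $\III_l^*$ with $p=3$. There the top cluster has depth $d$ and the twins have relative depth $l/6$.

\begin{defn}\label{def:deform}
A \emph{marking} of $\Sigma$ attaches a number $\sigma$ to each packet. A Galois-stable packet gets any element of $S(e)$, and two conjugate packets get the same element of $\frac12S(2e)$. For entangled packets, with marks $\sigma_1\le\sigma_2$, we also require
\begin{equation}\label{eq:marks}
\sigma_1<l/2\ \Rightarrow\ \sigma_1=\sigma_2\in\Z,\qquad\qquad \sigma_1>l/2\ \Rightarrow\ 3\mid l.
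\end{equation}
The associated \emph{deformation} of $\Sigma$ raises the distance within each packet to $d+\frac{\sigma}{p(p-1)}$. The valuation of the leading coefficient is unchanged. So are all other distances, except those between entangled packets:
\begin{itemize}
\item if $l\le3\sigma_1$, these all become $d+l/18$;
\item if $l>3\sigma_1$, the picture consists of three twins of relative depth $(l-3\sigma_1)/6$ in a cluster of depth $d+\sigma_1/6$.
\end{itemize}
\end{defn}

\begin{theorem}\label{thm:clusters}
The cluster pictures of Weierstrass equations of type $T$ over $K$ are exactly the deformations of the pictures tabulated for $T$. A given curve of type $T$ realises a deformation of each of these pictures, always with the same set of marks.
\end{theorem}

\begin{proof}
\emph{Step 1: shadows.} Given $y^2=f(x)$, blow up $\PP^1_R$ until $\operatorname{div}f$ together with the special fibre has normal crossings, and no two components of odd order in $\operatorname{div}f$ meet. Perform blow-ups with the same combinatorics over $\C[[\pi]]$, and choose horizontal curves in the same positions. This gives a polynomial $\tilde f$ over $\C((\pi))$ whose divisor has the same combinatorial description. Call its cluster picture the \emph{shadow} of $f$. The construction is reversible, so every tabulated picture is a shadow.

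Adjoining $\sqrt f$ and $\sqrt{\smash[b]{\tilde f}}$ gives regular models with the same reduction type, because a tame double cover of a tree of lines is determined by its branch locus. So $y^2=f$ has the type under which its shadow is tabulated.

A change of Weierstrass equation for $\tilde f$ amounts to choosing a rational point, a component of multiplicity 1 on some further blow-up, and a scaling of $y$. These choices can be copied over $K$. By \cite[Thm.~1.1(8)]{ACDL}, every picture tabulated for $T$ is therefore the shadow of an equation of $C$. The fields generated by the roots do not change, so the last assertion will follow from Step 2.

\emph{Step 2: distances.} Scale $x$ so that the roots are integral. The irreducible factors of $f$ and $\tilde f$ correspond. Their degrees, the valuations of their resultants, and the colengths of the orders $R[x]/(g)$ in their normalisations are all computed from multiplicities at the centres of the blow-ups, so they agree. The same holds over $K'=K(\sqrt\pi)$, since adjoining $\sqrt\pi$ is another tame double cover of the model.

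If there is no packet, the curve is tame and \cite{ACDL} applies. Otherwise all factors over $K'$ have degree 1 or $p$, and those of degree $p$ correspond to the packets. Let $g$ be one of these, with root $\theta$, and put $d=\max_{a\in K'}v(\theta-a)$. Its colength is $(p-1)(2pd-1)/2$, so $d$ is the distance within the corresponding packet of the shadow. Moreover $v(\operatorname{disc}g)=p(p-1)d+\sigma$, where $2\sigma$ is the Swan conductor of $K'(\theta)/K'$. If $g$ is defined over $K$, then $\sigma$ is the Swan conductor of $K(\theta)/K$. As $p$ is prime, the roots of $g$ are equidistant, so their distance is $d+\frac\sigma{p(p-1)}$.

A root in $K'$ is equidistant from the roots of any other factor, so the resultants show that its distances are those of the shadow. Now let $g_1,g_2$ be two cubic factors, and let $\lambda$ be the largest distance from a root $\theta_1$ of $g_1$ to a root of $g_2$. With $\tilde\lambda$ its analogue in the shadow,
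\[\lambda+2\min(\lambda,d_2+\sigma_2/6)=v(g_2(\theta_1))=\tilde\lambda+2\min(\tilde\lambda,d_2).\]
If the packets are not entangled, then $\tilde\lambda\le d_2$ and all nine distances equal $\tilde\lambda$. If they are entangled, the right side is $3d+l/6$. Solving for $\lambda$ gives the distances in Definition \ref{def:deform}, once \eqref{eq:marks} is known.

\emph{Step 3: the marks.} Suppose first that no packets are entangled. Let $\theta$ be a root in a packet defined over $K_0\in\{K,K'\}$. Since $k$ is algebraically closed, every extension of $K_0$ of degree $p$ contains a $\theta'$ with $v(\theta'-\theta)>d$. Replacing the minimal polynomial of $\theta$ over $K$ by that of $\theta'$ changes neither $d$ nor the valuations of the resultants, and so preserves the shadow. Hence all markings occur.

For entangled packets we may translate, scale and invert $x$ so that all roots have valuation $d=\frac13$. Take $g_1,g_2$ monic, and let $v_*$ be the Gauss valuation with $v_*(x)=\frac13$. On polynomials of degree at most 2 over $K'$ it is computed by evaluating at any root. So
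\[v_*(xg_i')=1+\sigma_i/3,\qquad v_*(g_1-g_2)=1+l/6.\]
If $\sigma_1<l/2$, then $xg_1'$ and $xg_2'$ have the same leading term. That term is therefore Galois invariant, and $\sigma_1=\sigma_2\in\Z$. If $3\nmid l$, the leading term of $g_1-g_2$ has degree 1 or 2, so $v_*(xg_1'-xg_2')=1+l/6$ and $\sigma_1\le l/2$. This proves \eqref{eq:marks}.

Conversely, for $s\in\frac12\Z$ let $M_s$ be the monomial $\pi^{a/2}x^b$ with $0\le b\le2$ and $v_*(M_s)=1+s/3$. Take $g_1=x^3+\pi+M_{\sigma_1}+M_{l/2}$. Take $g_2=x^3+\pi+M_{\sigma_2}$ for even $l$, and let $g_2$ be the conjugate of $g_1$ for odd $l$. The two displayed formulae show that this realises any marking satisfying \eqref{eq:marks}.
\end{proof}

\begin{corollary}\label{cor:odd}
Theorem \ref{thm:main}(2) holds.
\end{corollary}

\begin{proof}
The shape of the cluster picture gives the potential stable type, with no tameness assumption \cite[Thm.~3.2(2)]{ACDL}. For $p=5$ a packet gives (I), as tabulated. For $p=3$ and packets that are not entangled, a deformation makes each packet a cluster and keeps all other clusters. This turns (I) into (V) and (II) into (VI), and it preserves (V) and (VI).

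For entangled packets we get (I), (IV) or (V) according as $l=3\sigma_1$, $l>3\sigma_1$ or $l<3\sigma_1$. By \eqref{eq:marks}, the first is possible exactly when $l/3\in S(e)$, and the second exactly when $l\ge4$. The third requires $l<9e$. It is attained by $\sigma_1=\sigma_2=3e$ if $6e\le l<9e$. If $l<6e$, take both marks equal to $l/2$ when $3\nmid l$, and to $l/2+1$ when $3\mid l$.
\end{proof}

\section{Discriminants and volume forms}\label{s:disc}

\subsection{The canonical model}
Let $\cY$ be the canonical model of $C$, obtained by contracting the $(-2)$-curves of the minimal regular model. Its dualising sheaf $\omega$ is ample, and $\omega^0$ generates $\det H^0(\cY,\omega)$.

\begin{proposition}\label{prop:can}
For any $p$, the model $\cY$ is given in $\PP_R(1,1,2,3)$ by equations
\[q(x_0,x_1)=\tau y,\qquad z^2+hz=f,\]
where $q$ is a primitive quadratic form, $0\ne\tau\in R$, and $h,f\in R[x_0,x_1,y]$ have degrees $3,6$. Moreover $c(C)=v(\tau)$. If $c(C)>0$, the second equation may be taken to be
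\begin{equation}\label{eq:can}
z^2+(A_1y+A_3)z=y^3+A_2y^2+A_4y+A_6,
\end{equation}
with $A_i$ a binary form of degree $i$.
\end{proposition}

\begin{proof}
The multiplicities in a genus 2 fibre are coprime, so $h^0(\cO_{\cY_k})=1$ and $h^0(\cY_k,\omega)=2$. A proper subcurve $B$ of $\cY_k$ is integral with $\omega\cdot B=1$. Adjunction gives $2p_a(B)-2\le1+B^2\le1$, so $p_a(B)\le1$. The sections of $\omega$ that vanish on $B$ are the sections of the dualising sheaf of the residual curve, so they form a proper subspace. Hence some section $x_1$ is a non-zero-divisor. It follows that $H^0(\omega^{-n})=0$ for $n>0$, and dually that $H^1(\omega^n)=0$ for $n\ge2$.

A line bundle of degree at least $2p_a(B)$ on every subcurve $B$ is base point free \cite[Thm.~1.1]{CFHR}. So some $y\in H^0(\omega^2)$ has no common zero with $x_1$, and $x_1,y$ is a regular sequence in $\bigoplus H^0(\cY_k,\omega^n)$. By Riemann--Roch the quotient has dimension 1 in degrees $0,1,3,4$ and vanishes in other degrees. Let $x_0$ and $z$ span degrees 1 and 3. The Koszul complex identifies the parts of degree 3 and 4 with $\ker(x_1\colon H^1(\cO)\to H^1(\omega))$ and $H^1(\omega)$. By Serre duality, $x_0z$ spans degree 4. Lifting to $R$, the canonical ring is free over $R[x_1,y]$ on $1,x_0,z,x_0z$, and expanding $x_0^2$ and $z^2$ gives the equations. If $\tau\in\fm$, the coefficient of $y^3$ is a unit, for otherwise all odd powers of $\omega$ would have the base point $(0:0:1:0)$.

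Put $c=v(\tau)$ and $x=x_0/x_1$. By adjunction, $H^0(\cY,\omega)$ has the basis $x^i\,dx/\bigl(\tau(2z+h)\bigr)$, $i=0,1$. A minimal Weierstrass model $z'^2+h'z'=f'$ is normal, so its canonical ring $R[x_0',x_1',z']$ contains that of $\cY$. Let $\delta$ be the determinant of $x_0,x_1$ in the basis $x_0',x_1'$, so that $v(\delta)=c(C)$. Computing the Wronskian $x_1dx_0-x_0dx_1$ in both models gives $\tau(z-\iota z)=\delta(z'-\iota z')$ up to a unit. As $z\in Rz'+R[x_0',x_1']$, we get $c(C)\ge c$.

For the reverse inequality, eliminate $y$. If $c$ is even, replace $z$ by $\pi^{3c/2}z$. If $c$ is odd, arrange that $q(0,1)\in\fm$, and use the coordinates $x/\pi$ and $\pi^{3(c-1)/2}z$. In both cases we get an integral Weierstrass equation whose volume form is a unit times $\pi^{-c}\omega^0$. The discriminant times the tenth power of the volume form does not depend on the equation, so $c(C)\le c$.
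\end{proof}

When $c(C)>0$, call the point $x_0=x_1=0$ of $\cY_k$ the \emph{vertex}. Near it we may normalise $y=z=u$. Solving \eqref{eq:can} gives $u=1+A_1+(\text{terms of degree}\ge2)\in R[[x_0,x_1]]$. So the local equation at the vertex is
\begin{equation}\label{eq:vertex}
F=q(x_0,x_1)-\tau u(x_0,x_1).
\end{equation}

\begin{lemma}\label{lem:c}
If $T$ is not of the form $2\cK\hy t$, then $c(C)=c_T$.
\end{lemma}

\begin{proof}
It suffices to read $c=c(C)$ from $T$ by a rule that does not involve $K$. If $c=0$, then $\cY_k$ is integral or its reduced components are smooth and rational. If $c>0$, it is not integral and its reduced components are Weierstrass cubics. The type distinguishes these cases, because the multiplicity of a component at a rational double point is the intersection number of its strict transform with the fundamental cycle.

Let $c>0$. If $\bar q$ has distinct roots, the two components meet only at the vertex, which is an $A_{c-1}$ point. This determines $c$. Otherwise we may assume that $\bar q=x_0^2$. If $c\ge2$, normality of \eqref{eq:vertex} forces $q(x,1)$ to be Eisenstein. Then the vertex is a $D_n$ point by Lemma \ref{lem:D}. Away from the vertex $\pi$ is a unit times $x^2$, so the two leaves are the only components of odd multiplicity. Thus $T=2\cK\hy t$ with $t=n-2$. For every other type with $\bar q=x_0^2$ we therefore have $c=1$.
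\end{proof}

\subsection{The types $2\cK\hy t$}

\begin{remark}\label{rem:tate}
Let $q\in R[x]$ be an Eisenstein quadratic with root $\theta$. Put $L=K(\theta)$ and $v_L=2v$, and let $0\ne\tau\in\fm$. At the origin, the ring $R[x,Y]/(q-\tau Y)$ is regular with parameters $x,Y$. There $\pi$ is a unit times $x^2$, and a non-zero $a\in R[x]$ of degree at most 1 is a unit times $x^{v_L(a(\theta))}$. Consider a smooth curve
\begin{equation}\label{eq:2K}
q=\tau Y,\qquad z^2+(a_1Y+a_3)z=Y^3+a_2Y^2+a_4Y+a_6,\qquad \deg a_i\le1.
\end{equation}
Suppose that the $a_i(\theta)$ are in the form at which Tate's algorithm over $L$ stops with the symbol $\cK$. Then the same blow-ups, with $x$ in place of the uniformiser, resolve \eqref{eq:2K} over the origin. So the curve has type $2\cK\hy t$ for some $t$, and $t\ge1$ if $v(\tau)\ge2$.
\end{remark}

\begin{theorem}\label{thm:2K}
For $p=2$, the values of $c(C)$ on curves of type $2\cK\hy t$ over $K$ are those in Table 3.
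\end{theorem}

\begin{proof}
Here $\cY_k=2\Gamma$, where $\Gamma$ is a smooth, nodal or cuspidal cubic according as $\cK$ is $\I_0$, multiplicative or additive. In particular $c\ge1$. Put $n=t+2$ and $c'=n-c$.

\emph{The case $c\ge2$.} The vertex is a $D_n$ point and $q$ is Eisenstein. In the notation of Remark \ref{rem:tate}, $d=v_L(q'(\theta))$ ranges over the set $\cD$ of Table 3 as $q$ varies. Let $P=(p_0,p_1)$ be a zero of \eqref{eq:vertex}. Lemma \ref{lem:D} says that $n=v_L(dF_P(\theta,1))$. Since $dF_P=q(P)(\dlog q-\dlog u)_P$ and $v(q(P))=c$, we obtain
\begin{equation}\label{eq:key}
c'-c=v_L(\kappa-\lambda),\qquad \kappa=\frac{q'(\theta)(p_0-\theta p_1)}{q(P)},\qquad \lambda=(\dlog u)_P(\theta,1).
\end{equation}
Here $v_L(\kappa)=d-c$, and $\lambda\equiv A_1(\theta,1)\bmod\pi$. So $\lambda$ is integral. It is a unit if $\Gamma$ is nodal and a non-unit if $\Gamma$ is cuspidal.

Subject to these conditions, $\lambda$ is arbitrary. Indeed, fix $q$, a point $P$ with $v(q(P))=c$, and a target value $\lambda$. This fixes $A_1$ modulo $\pi$. Choose the other $A_i$ so that Remark \ref{rem:tate} gives the symbol $\cK$. The map $A_1\mapsto(\dlog u)_P$ is given by restricted power series that are congruent to the identity modulo $\pi$, so it is bijective. Choose $A_1$ accordingly and set $\tau=q(P)/u(P)$. If $\lambda\neq\kappa$, a small perturbation makes the curve smooth and changes none of $\cK$, $c$ and $n$.

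So \eqref{eq:key} gives $c'=d$ when $d<c$. When $d\ge c$ it gives exactly the following values:
\[
\begin{array}{c|ccc}
&\I_0&\text{multiplicative}&\text{additive}\\\hline
d=c&\text{any }c'\ge c&\text{any }c'\ge c&c'=c\\
d>c&\text{any }c'\ge c&c'=c&\text{any }c'>c
\end{array}
\]
The union over $d\in\cD$ is the part of Table 3 with $c\ge2$.

\emph{The case $c=1$.} Translating $y$, we may take the first equation to be $x_0^2=\tau y$. Then $\cY$ is regular at the vertex and at the smooth points of $\Gamma$ with $y\ne0$. In type $2\cK\hy t$ the components of multiplicity 1 contract to smooth points of $\Gamma$, so $y=0$ avoids any singular point of $\Gamma$. If it meets $\Gamma$ in two points, these are $A_1$ points and $t=0$. If it is tangent to $\Gamma$, solving \eqref{eq:can} for $y$ puts us in the situation of Lemma \ref{lem:D}, and $t\ge1$. In characteristic 2 a nodal cubic has no such tangent, while on a cuspidal cubic the map $y$ is inseparable. So $t=0$ for multiplicative $\cK$ and $t\ge1$ for additive $\cK$, as in Table 3.

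Conversely, $t=0$ is obtained for smooth or nodal $\Gamma$ by a general translation of $y$. For $t\ge1$, let $\Phi=0$ be the second equation on the chart $x_1=1$, and let $P$ be a $K$-point reducing to the point of tangency. Lemma \ref{lem:D} gives $t=\min(2v(\Phi_x(P))+1,2v(\Phi_z(P)))$. It is therefore enough to let $(\Phi_x(P),\Phi_z(P))$ range over $R\times\fm$. For $\I_0$, use $z^2+(y+b)z=y^3+y+ax$ with $(a,b)\in R\times\fm$, and let $P$ be the origin. For additive $\cK$, use \eqref{eq:2K} with $q=x^2+\pi$ and $\tau=\pi$. Let $a_1$ range over $Rx+\fm$, and adjust $a_2$ by an element of $\fm$ so that $P=(0,1,1)$ lies on the curve. Neither change affects $\cK$.
\end{proof}

\subsection{Minimal discriminants}
Let $N$ be the number of components in the minimal regular model and $n_C$ the conductor exponent. For every $p$ we have \cite[Prop.~1, Thms.~1 and 2]{L3}
\begin{equation}\label{eq:ogg}
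v(\Delta_{\min})=n_C+N-1+11\,c(C).
\end{equation}
In the present terms, Saito's theorem \cite{S2} says that the Deligne discriminant $\det H^0(\omega^2)\to(\det H^0(\omega))^{13}$ has order $n_C+N-1$. The map $\det\operatorname{Sym}^2H^0(\omega)\to\det H^0(\omega^2)$ has order $v(\tau)=c(C)$. Their composite is $\pm\Delta_{\min}\omega_{\min}^{10}$, which has order $v(\Delta_{\min})-10c(C)$.

\section{Potential stable types in residue characteristic 2}\label{s:stable}

In this section $p=2$. Let $G$ be the Galois group of the minimal extension over which $C$ is semistable. It acts faithfully on the stable fibre, and its Sylow 2-subgroup $G_1$ is normal.

\subsection{Separating nodes}
Take a regular model $\cX$ with strict normal crossings. Let $P$ be a node of $\cX_k$ that disconnects it, where components $\Gamma$ and $\Gamma_1$ of multiplicities $m$ and $m_1$ meet. Let $B$ be the side containing $\Gamma_1$, and put
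\[\chi(B)=\sum_{E\subset B}m_E(2-2g_E-n_E),\]
where $m_E$, $g_E$ and $n_E$ are the multiplicity, the genus and the number of nodes of $\cX_k$ on $E$. Let $u$ be a local equation of $\Gamma$ at $P$, put $\phi=(\pi/u^m)|_\Gamma$, and let $m'$ be the odd part of $m$.

If $m$ is odd, we can choose $u$ so that $d\phi\ne0$. If $m$ is even, $\dlog\phi$ does not depend on $u$. Its poles are then simple, and lie exactly where $\Gamma$ meets components of odd multiplicity. The next lemma is in the spirit of the formulae in \cite{S1,Wa}.

\begin{lemma}\label{lem:euler}
Suppose that $d\phi\ne0$ and $\gcd(m',m_1)=1$, and put $\kappa=1+\ord_P\dlog\phi$. Then over $\bar K$ the tube of $B$ has one end, and its genus $g$ satisfies
\[1-2g=\chi(B)-(m-m')\kappa.\]
In particular, if the right side is $-1$, then $C$ is separated and $G$ preserves each of the two stable components.
\end{lemma}

\begin{proof}
The function $w=\pi^{1/m}/u$ shows that, over $\bar K$, the residue curve above $\Gamma$ is the normalisation $\Gamma'$ of the reduced curve $w^m=\phi$. It has a single point $P'$ above $P$, so the tube has one end. A power of Frobenius identifies the function field of $\Gamma'$ with that of the tame cover $w_0^{m'}=\phi$, taking $w$ to $w_0$. Hence $1+\ord_{P'}\dlog w=m'\kappa$.

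Let $\eta$ be a rational section of $\mathcal L=\omega_{\cX/R}(\cX_{k,\mathrm{red}}-\cX_k)$ that generates it at $P$. The completed local ring at $P$ is $R[[u,s]]/(u^m\Phi-\pi)$, with $\Phi$ a unit times $s^{m_1}$. Up to a unit,
\[\eta=\frac{\pi}{us}\cdot\frac{du}{u^m\Phi_s}=-\frac{\Phi}{s\Phi_s}\dlog w.\]
The restriction of $\Phi/(s\Phi_s)$ to $\Gamma$ has order $-\kappa$ at $P$. So the reduction $\bar\eta$ on $\Gamma'$ satisfies $1+\ord_{P'}\bar\eta=(m'-m)\kappa$.

The divisor $Z=\sum_{E\subset B}m_EE$ is orthogonal to every component other than $\Gamma$ and $\Gamma_1$, and $\mathcal L\cdot Z=-\chi(B)$. So the divisor of $\eta$ has degree $-\chi(B)$ on the tube. On the other hand, closing up the end with a disc shows that this degree is $2g+\ord_{P'}\bar\eta$. This proves the formula. If $g=1$, a thin annulus at the end cuts $C$ into two Galois-stable pieces of genus 1.
\end{proof}

\begin{corollary}\label{cor:sep}
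In rows 1, 7, 9, 10 and 13 of Table 1, the curve is separated and $G$ preserves both stable components.
\end{corollary}

\begin{proof}
For $\cK_1\hy\cK_2\hy t$, adjacent multiplicities on the chain between the two halves are coprime. Take $P$ on this chain, with $m$ odd. Then $\chi(B)=-1$.

In each of the following cases there is a rational component $\Gamma$ of multiplicity $m$ with exactly two points on components of odd multiplicity. Then $\dlog\phi$ has no zeros, so $\kappa=1$ for the indicated branch $B$.
\[
\begin{array}{l|c|l|c}
\text{types}&m&B&\chi(B)\\\hline
\I^*_{l-m-0},\ \II_{l-m}(\mathrm{p182})&2&\text{a chain ending in a 1-fork}&0\\
\VI,\ \III\hy\II_l,\ \III^*\hy\II_l&4&\text{a component of multiplicity 2}&2\\
\IV,\ \V,\ \V^*&6&\text{a chain ending in multiplicity 2}&2
\end{array}
\]
Finally, in $\II$ and $\II_{l-0}$ the component $\Gamma$ of multiplicity 2 has genus 1 with two such points, or genus 0 with four. So $\dlog\phi$ has two zeros. They coincide, since exact forms vanish to even order in characteristic 2. Blow up this point and let $B$ be the exceptional curve. Then $\chi(B)=2$ and $\kappa=3$. In every case Lemma \ref{lem:euler} gives $g=1$.
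\end{proof}

\subsection{Non-separating nodes}
Let $A$ be the tube of a non-separating node of the stable curve. It is an annulus, and $\iota$ preserves it and interchanges its ends. So $A$ is the preimage of an open disc $U\subset\PP^1$, and the cover splits near the boundary of $U$. Let $D$ be the closed disc $\PP^1\setminus U$.

\begin{lemma}\label{lem:conic}
Suppose that $G$ fixes the node. Then $U$ has a $K$-point. With a suitable such point at infinity, $C$ has an equation
\begin{equation}\label{eq:node}
y^2+h_1qy=gq^2+(h_1^2+4g)r,\qquad \deg h_1,\deg r\le1,\quad\deg g\le2,
\end{equation}
where $q$ is a monic quadratic with roots in $D$, and $|r/q^2|<1$ on $U$. Over $U$, the curve $C$ is $K$-isomorphic to the smooth conic $Q\colon w^2+h_1w=g$.
\end{lemma}

\begin{proof}
By Riemann--Hurwitz, the ramification divisor has degree 2 on $A$.

Suppose that $\operatorname{char}K=2$. Then $h$ has exactly one root in $U$. This root is simple, and hence $K$-rational. Moving it to infinity gives an equation $y^2+y=g+r_1/q+r/q^2$ with $\deg r_1,\deg r\le1$. Replacing the middle term by its square, twice, removes it. This gives \eqref{eq:node} with $h_1=1$. The cover splits near the boundary of $U$. Taking the polar part of the Laurent series of a splitting, we find an analytic function $\psi$ on $U$ with $\psi(\infty)=0$ and
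\begin{equation}\label{eq:psi}
\psi(1-\psi)=r/(q^2+4r).
\end{equation}

Suppose that $\operatorname{char}K=0$. Write $y^2=gQ_4$, where $g$ has the two branch points $\rho_1,\rho_2\in U$ and $Q_4$ has the other four. A unit on an annulus factors uniquely, up to constants and a monomial, into units on the two adjacent discs. So over $\bar K$, $g$ is a square on $D$ and $Q_4$ is a square on $U$. If $D$ has no $K$-point, then $U$ has one. If $D$ has one, put it at infinity for a moment. Then $|\rho_1-\rho_2|$ is less than $|4|$ times the radius of $U$, so the $K$-point $(\rho_1+\rho_2)/2$ lies in $U$. Now put a $K$-point of $U$ at infinity, make $Q_4$ monic, and write $Q_4=q^2+4r$ with $\deg r\le1$. This gives \eqref{eq:node} with $h_1=0$. The function $\psi=\frac12(1-q/\sqrt{Q_4})$ vanishes at infinity and satisfies \eqref{eq:psi}.

In both cases $\psi$ vanishes to order at least 3 at infinity. If $|\psi|\ge1$ somewhere on $U$, the Newton polygon shows that $1-\psi$ also has at least three zeros in $U$. But the right side of \eqref{eq:psi} has only four zeros. So $|\psi|<1$ on $U$. It follows that $q$ has no roots in $U$ and that $|r/q^2|<1$ there. Hence $\psi_0^2+\psi_0=r/q^2$ has a unique solution on $U$ with $|\psi_0|<1$, and it is defined over $K$. The isomorphism is $y=q\,(w+\psi_0(2w+h_1))$. The conic is smooth over $U$ because $C$ is, and it is \'etale over $D$.
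\end{proof}

Call a node \emph{inverted} if its stabiliser in $G$ interchanges its two branches.

\begin{proposition}\label{prop:node}
Consider an inverted non-separating node whose $G$-orbit has size $j$.
\begin{enumerate}
\item If its stabiliser fixes another non-separating node, then the image of its tube contains a $j$-fork.
\item If $j=1$, then $C$ has a $1$-fork or a $2$-fork.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $j=1$. The complement of $A$ in $Q$ consists of two copies of $D$, and Galois interchanges them.

Suppose that $D$ has a $K$-point. Its fibre in $Q$ is $\operatorname{Spec}L$ for a separable quadratic extension $L/K$. The norm is surjective, so the complement of this fibre is the affine conic $\xi\bar\xi=\pi^2$, where $\xi=u+\theta w$ and $\theta$ is a uniformiser of $L$. The two discs are $|\xi|\ge\rho$ and $|\bar\xi|\ge\rho$, and $\rho>|\pi|$ because they are disjoint. Since $p=2$, we have $|\theta-\bar\theta|\le|\pi|$. So on the affinoid $|u|,|w|\le1$ we have $|\xi-\bar\xi|\le|\pi|$, and hence $|\xi|=|\pi|$. This affinoid therefore lies in $A$, and Lemma \ref{lem:D} gives a 1-fork at its origin.

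For (1), apply this over the fixed field of the stabiliser. There $D$ has a rational point, by Lemma \ref{lem:conic} for the other node. The conjugates of $A$ are disjoint, so the affinoid embeds in $C$ over $K$, and multiplicities are multiplied by $j$.

It remains to prove (2) when $D$ has no $K$-point. Then $q$ is irreducible, and after an affine substitution it is Eisenstein, with root $\theta$. As $0\notin D$, we have $D\subset\{v(x-\theta)>\frac12\}$. So $v_*(r)>2$, where $v_*$ is the Gauss valuation with $v_*(x)=\frac12$. Translate $w$ by a linear polynomial so as to maximise $\mu=\min(2v_*(h_1),v_*(g))\in\frac12\Z$, which is bounded by $v_*(h_1^2+4g)$. Scaling $w$ changes $\mu$ by even integers. The substitution $x\mapsto\pi/x$ changes it by 1. It preserves \eqref{eq:node}, with $q$ Eisenstein and $v_*(r)>2$, if we now allow $\deg r\le4$. So we may assume that $\mu\in\{0,\frac12\}$. We use the ring of Remark \ref{rem:tate} with $Y=q/\pi$. The tube of its origin contains $D$.

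If $\mu=\frac12$, put $z=y/\pi$. Then
\[z^2+h_1Yz=gY^2+\pi^{-2}(h_1^2+4g)r.\]
Here $g$ is a unit times $x$, $x$ divides $h_1$, and $x^3$ divides the last term. Lemma \ref{lem:D} with $\varpi=x$ gives a 2-fork.

If $\mu=0=v_*(h_1)$, then $Q$ is \'etale over the origin of this ring. It splits over the tube, so the two discs are not interchanged, a contradiction.

If $\mu=0<v_*(h_1)$, write $g=g_0+g_1x+g_2x^2/\pi$ with $g_i\in R$. Translating $w$ by a constant, we may assume that $g_0\in\fm$. Then $g_2$ is a unit, by the maximality of $\mu$. The conic becomes
\[g_2x^2=\pi(w^2+h_1w-g_0-g_1x),\qquad h_1\in\fm+Rx.\]
Lemma \ref{lem:D} gives a 1-fork at $x=w=0$. Near this point of the special fibre $q/\pi$ is a unit, so an affinoid containing the fork lies over $U$, and hence in $C$.
\end{proof}

\subsection{The restrictions}

\begin{theorem}\label{thm:upper}
The potential stable type of $C$ is among those given in Table 1.
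\end{theorem}

\begin{proof}
In row 14 the principal components have multiplicity 1, 3 or 5. Adjoining the corresponding root of $\pi$ replaces them by the same cyclic covers as in residue characteristic 0, so the tabulated type is correct. In rows 1--12 the reduction is wild \cite[Thm.~1.1(4)]{ACDL}.

Let $b$ be the number of loops in the normal crossings fibre of $T$. It equals the first Betti number of the quotient of the stable graph by $G$, so it is at most the potential toric rank. Let $f_1$ be the number of 1-forks. Proposition \ref{prop:node} gives the following necessary conditions.
\begin{itemize}
\item For (II) or (VI): $b=1$, or there is a 1-fork or a 2-fork.
\item For (III) or (VII) with both non-separating nodes fixed: $b+f_1\ge2$.
\item For (III) or (VII) with these nodes interchanged: $b=1$, or there is a 2-fork.
\item For (IV) with wild reduction: $b\ge1$, or $f_1\ge3$, or there is a 2-fork or a 3-fork.
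\end{itemize}
For the last of these, note that $G\subset S_3\times\langle\iota\rangle$, and that its image in $S_3$ has order $j\le3$ because $G_1$ is normal. If $\iota\in G$, all nodes are inverted, and we get a $j$-fork for $j>1$ and three 1-forks for $j=1$. Otherwise wildness forces $|G|=j=2$, and then $b=1$.

Together with Corollary \ref{cor:sep} and the list of forks in \S\ref{s:types}, these conditions give Table 1, apart from three further exclusions.

\emph{Row 11 has no (III) or (VII).} Here $b=1$ and $f_1=0$, so the two cycles of the stable graph would be interchanged, and each would map homeomorphically onto the loop of $T$. Every tangent direction along that loop would then have two preimages over $\bar K$. But the loop passes through a component $\Gamma$ of multiplicity 2 that meets a component of multiplicity 1. The curve $w^2=\phi$ above $\Gamma$ is integral and purely inseparable over it. So each direction at $\Gamma$ has only one preimage.

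\emph{Row 6 has no (I) or (II).} Over $K(\pi^{1/3})$ the component of multiplicity 6 is covered by a curve of genus 1. So $H^1(C_{\bar K},\Q_3)$ has non-zero invariants over that field, while it has none over $K$. Hence $3$ divides $|G|$ and $\iota\notin G$. For a stable curve $y^2+hy=f$ of type (I) or (II), $G$ then acts faithfully on the $x$-line. In a suitable coordinate, $G_1\ne1$ acts by translations and $G$ contains $x\mapsto\zeta_3x$. Thus $|G_1|\ge4$, so $h$ is constant. The curve is then $y^2+y=f$, where the coefficient of $x^5$ is non-zero. But $x\mapsto\zeta_3x$ does not lift to such a curve.

\emph{Row 5 has no (II).} Let $\bc$ denote Chai's base change conductor. For a semiabelian variety $B$, let $\gamma(B)$ be the tame base change conductor, that is, the limit of $\bc(B)-\bc(B_{K(\pi^{1/d})})/d$ over odd $d$ ordered by divisibility. For a Jacobian it depends only on the reduction type, by a theorem of Halle (see \cite{EHN}). Computing over $\C((\pi))$ gives $\frac34$ for $\III\hy\II_l^*$ and $2\III\hy t$, and $\frac54$ for the other two families.

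In case (II), the Jacobian is uniformised by an extension of an elliptic curve $E$ by a torus $\mathbb T$ of dimension 1. Uniformisation preserves $\bc$ \cite[Thm.~2.3]{BX}, and $\bc$ is additive in extensions by a torus \cite[Thm.~1.1]{OSu}. As $\bc(\mathbb T)$ is half the Artin conductor of a character of order at most 2, we have $\gamma(\mathbb T)\in\{0,\frac12\}$. So $\gamma(E)$ has denominator 4, and $E$ has Kodaira type $\III$ or $\III^*$.

In Tate's normal form for these types, $v(a_4)$ is odd and $v(a_i)>i\,v(a_4)/4$ for $i\ne4$. The roots of the 3-division polynomial therefore have valuation $v(a_4)/2$, and $G_1$ does not act on $E[3]$ through $\pm1$. Hence some element of $G_1$ induces an automorphism $\alpha$ with $\alpha^2=-1$ on the reduction $\bar E$, which must be supersingular. The difference of the two points above the node is a non-zero point of $\bar E$ that $\alpha$ preserves up to sign. This is impossible, since $\alpha\pm1$ has degree 2 and so is injective on points.
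\end{proof}

\subsection{Realising the stable types}

\begin{theorem}\label{thm:lower}
The last assertion of Theorem \ref{thm:main}(1) holds.
\end{theorem}

\begin{proof}
We give finitely many curves in characteristic 2, whose integral equations can be chosen over $\F_4[\pi]$. This suffices. Indeed, $R/\pi^{e_0}\cong k[\pi]/(\pi^{e_0})$ whenever $e\ge e_0$, so the equations can be lifted. Our determinations of the reduction type use them only modulo a fixed power of $\pi$. The same is true of the criteria for the stable type in \cite[Thm.~1]{L1}, since the Igusa invariants are polynomials over $\Z$ in the coefficients of $h$ and $f$.

So let $\operatorname{char}K=2$. In an equation $y^2+y=\varphi$ we may change $\varphi$ by any $g^2+g$, and over $\bar K$ by any constant. The normal forms that appear below are Igusa's \cite{Ig}. We use five facts.
\begin{enumerate}
\item[(a)] A smooth Weierstrass curve close enough to one with an ordinary cusp over $\bar K$ is separated. Indeed, after rescaling at the cusp both reduce to $y^2=x^3$, which has cusps at $0$ and $\infty$.
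\item[(b)] A smooth Weierstrass curve close enough to one with $r\le2$ nodes has potential toric rank at least $r$. Indeed, each node gives an annulus whose ends are interchanged by $\iota$. The complement of these annuli is connected, as otherwise the genus would be $r-1$.
\item[(c)] The potential toric rank is at most the 2-rank, which is one less than the number of distinct roots of the cubic form $h$.
\item[(d)] For $B_5\ne0$, the curve $y^2+y=B_5x^5+B_1x$ has type (I), since a translation removes $B_1$.
\item[(e)] If $B_3\ne0$, $3v(B_1)\ge v(B_3)$ and $\eta\ne0$ is small, then $y^2+y=B_3x^3+B_1x+\eta/x$ has type (II), as one sees by scaling $B_3$ to 1.
\end{enumerate}
Unless specified otherwise, $\kappa,\epsilon,\eta$ are zero or high powers of $\pi$. They are chosen in this order, each sufficiently small in terms of the earlier choices. The integer $s$ is odd and sufficiently large.

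\emph{Step 1: Newton polygons.} For each equation in this step, $v$ induces a triangulation of the Newton polygon. Only the vertices lie on the lower hull, and every lifted edge has odd lattice length. So the equation is $\Delta_v$-regular over both $K$ and $\C((\pi))$, and it has the same type over both \cite[Thm.~3.14]{D1}. Over $\C((\pi))$ the type is read from the tabulated cluster pictures. First consider
\[y^2+hy=x^5+\kappa x^3+\pi^jx^i+\eta x.\]
For $i=0$ and $j=1,3,5,7,9$ the types are $\VIII\hy1$, $\VIII\hy2$, $\I^*_{0-0-0}$, $\VIII\hy3$, $\VIII\hy4$. For $i=1$ and $j=1,5$ they are $\VII$, $\VII^*$. For $i=2$ and $j=1,3,5$ they are $\II\hy\II_l^*$, $\I^*_{l-0-0}$, $\II^*\hy\II^*_l$. Taking $h=\epsilon\ne0$ and $\eta=0$ gives (I) for $\kappa=0$ by (d), and (V) for $\kappa\ne0$ by (a) and (c). For $i=2$, taking $h=\epsilon x$ with $\epsilon\eta\ne0$ gives (II) for $\kappa=0$ by (e), and (VI) for $\kappa\ne0$ by (a)--(c).

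For $\eta\ne0$ and $j=1,3$, the curve $y^2+(x^3+\epsilon x)y=\pi^jx^2+\kappa x^3+\eta x$ has type $\III\hy\II^*_l$, $\III^*\hy\II_l^*$ respectively. In the same way it gives (I) for $\kappa=\epsilon=0$, (V) for $\kappa\ne0=\epsilon$, and (VI) for $\kappa\epsilon\ne0$.

For $\eta\ne0$, the curve $y^2+(x^2+\epsilon x)y=\pi x^2+\eta(x+x^5)$ has type $\II_{l-m}$(p182), so it is separated. By (b) and (c) it gives (VI) for $\epsilon=0$ and (VII) for $\epsilon\ne0$.

\emph{Step 2: rows 7 and 3.} Take $y^2+hy=\pi(x^2+x^3+x^4)+\eta(x+x^5)$, with $h=\epsilon$, $\epsilon x$ or $\epsilon(x+x^2)$ and $\epsilon\eta\ne0$. The fibre is a double line with two $A_1$ points and, by Lemma \ref{lem:D}, with 1-forks at $0$ and $\infty$. So the type is $\I^*_{l-m-0}$. By (a)--(c) we get (V), (VI) and (VII).

Next take $y^2+y=\pi^{-s}+\beta/Y$ with $Y=(x^3+\pi)/\pi$. At $x=Y=0$, $\pi$ is a unit times $x^3$. In the variable $z=x^{(3s+1)/2}Yy$, Lemma \ref{lem:D} gives a 3-fork, so the type is $\III^*_l$. Over $\bar K$ the curve is $y^2+y=\beta/(\xi^3+1)$. This gives (I) for $\beta=1$ and (IV) for $\beta=\pi$. For $\beta=\pi^{-1}$ it reduces to $y^2=\xi^3+1$, so it is separated, and Theorem \ref{thm:upper} leaves only (V).

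\emph{Step 3: two elliptic curves.} Fix a separable $q$ and let $\tau\to0$ in Proposition \ref{prop:can}. The curve tends to the union of the two elliptic curves obtained by evaluating \eqref{eq:can} at the roots of $q$. These may be prescribed freely over $K$ when $q=x_0x_1$, which gives the types $\cK_1\hy\cK_2\hy t$. They may be any conjugate pair over $L$ when $q$ is Eisenstein, which gives $2\cK\hy t$. Every non-multiplicative Kodaira symbol occurs with $a_1=0$, and hence with potentially good reduction. The families $\I_n$ and $\I_n^*$ contain Tate curves and their ramified quadratic twists respectively. This gives all of row 13, type (VII) in row 12, and type (V) in each of the other families $2\cK\hy t$ with $t\ge1$.

\emph{Step 4: a family containing all seven types.} Consider
\begin{equation}\label{eq:seven}
y^2+y=\alpha\xi+\beta/(\xi^2+\xi),\qquad\alpha\beta\ne0.
\end{equation}
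Its stable type is as follows.
\[
\begin{array}{c|ccccccc}
v(\alpha)&0&>0&0&>0&-1&\ge1&-1\\
v(\beta)&0&0&>0&>0&1&-1&2\\\hline
&(\I)&(\II)&(\III)&(\IV)&(\V)&(\VI)&(\VII)
\end{array}
\]
In the first four cases the Weierstrass model is stable. For $v(\alpha)=-1$, the reduction in the coordinate $X=\alpha\xi$ is $y^2+y=X+\overline{\alpha\beta}/X$. This is a smooth or nodal piece of genus 1, and there is a second one near $\xi=1$. For $v(\beta)=-1$, the reduction in $X=\xi/\sqrt\beta$ is $y^2+X^2y=X^2$, which has a cusp and a node. The curve also covers $y^2+y=\lambda Y+\beta/Y$, where $\lambda$ is a unit with $\lambda+\sqrt\lambda=\alpha$. This elliptic curve has integral $j$-invariant $(\lambda\beta)^{-2}$, so the type is (VI).

We now take $K$-forms of \eqref{eq:seven}. Putting $\xi=x$ and adding $\pi^{-s}$ gives an integral equation congruent to $y^2=\pi(x^2+x)^2$ modulo $\pi^2$. It has three 1-forks, so its type is $\I^*_{l-m-n}$. For the other forms let $q=x^2+\pi^Nx+\pi$, with root $\theta$, and put $\xi=(x-\theta)/\pi^N$. Then $\xi^2+\xi=q/\pi^{2N}$, so
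\[y^2+y=\varphi_N,\qquad\varphi_N=\alpha\pi^{-N}x+\beta\pi^{2N}/q\]
is a form of \eqref{eq:seven}. We take $\alpha$ and $\beta$ to be powers of $\pi$ in the first three items.
\begin{itemize}
\item For large $N\equiv v(\alpha)\bmod2$, it has an equation congruent to $y^2=xq^2$ modulo a high power of $\pi$. Lemma \ref{lem:D} with $Y=q/\pi$ gives a 2-fork. As $x,q$ are regular parameters of $R[x]$ at the origin, the only singularity of this Weierstrass model is a $D_n$ point. So $c(C)=0$, and the type is $\III_l$(p182).
\item Let $N=2$ and $Y=q/\pi^2$. Using $\pi=q+x^2+\pi^2x$, we can replace $\pi^{-s}+\varphi_2$ by $\pi^{1-s}(Y+\gamma x)+\beta\pi^2/Y$, with $\gamma$ a unit. This is \eqref{eq:2K} with $a_1=\pi^{(s-1)/2}$, $a_2=\gamma x$ and $a_4=\beta\pi^{s+1}$, which has type $2\I_m^*\hy t$. Row 8 is now complete.
\item For $\alpha=\pi^3$ and $v(\beta)=0,1,-1$, the cover $y^2+y=\varphi_2$ splits over the components $v(x)=0,\frac12,1$, which have multiplicities $1,2,1$. The two sheets are joined by a chain of multiplicity 1 at $x=\infty$ and by a chain of multiplicity 2 at $q=0$. So the type is $\II_{l-m}$(p183), and we get (II), (IV) and (VI).
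\item Let $N=2$ and $Y=\lambda q/\pi^4$. Then $z^2+Yz=Y^3+\lambda\beta Y$ is a form of \eqref{eq:seven} with $\alpha=\lambda+\sqrt\lambda$, and Remark \ref{rem:tate} applies. For $v(\beta)=0,1,-1$ we get (II), (IV) and (VI), in $2\I_m\hy0$ if $\lambda=\pi^3$ and in row 12 if $\lambda=\pi^2$. For $\lambda\in\F_4\setminus\F_2$ we get (III) in row 12 when $\beta=\pi$, and (I) in $2\I_0\hy t$ when $\beta=1$. For $\lambda=1+\pi^2$ and $\beta=1$ we get (II) in $2\I_0\hy t$.
\end{itemize}

\emph{Step 5: the remaining entries for $2\cK\hy t$.} Let $Y=(x^2+\pi)/\pi^2$, so that $Y=\xi^2$ with $x=\sqrt\pi+\pi\xi$. Consider
\[z^2+(\pi\epsilon Y+a_3)z=Y^3+\mu xY^2+\kappa xY+\nu x.\]
By Remark \ref{rem:tate}, we get $\cK=\II,\I_0^*,\II^*$ from $\nu=1,\pi,\pi^2$. We get $\cK=\III,\III^*$ from $\kappa=1,\pi$, and $\cK=\I_0,\IV,\IV^*$ from $a_3=1,x,\pi$. In each case the other coefficients are zero or small.

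For the first five symbols, take $\epsilon=0$, $\kappa\mu\ne0$ and $a_3=\pi\kappa$. The substitution $z\mapsto z+\xi^3$ removes the terms in both $\xi^6$ and $\xi^3$, so (d) gives (I).

For the first three symbols, take $a_3=\kappa=0$ and $\mu=\epsilon+\eta$, with $\epsilon\eta\ne0$. The curve becomes
\[y^2+y=B_3\xi^{-3}+B_1\xi^{-1}+\frac{\eta\,\xi}{\pi\epsilon^2},\qquad B_3=\frac{\nu}{\pi\epsilon^2},\qquad B_1^4=\frac{\nu\sqrt\pi}{\pi^2\epsilon^2}.\]
For small $\epsilon$ we have $3v(B_1)\ge v(B_3)$, so (e) gives (II).

Finally take $\kappa\ne0=a_3$ for the first five symbols, and $\kappa=\nu=0$ for the last three. When $\epsilon=\mu=0$, the substitution $z\mapsto z+\xi^3$ reveals an ordinary cusp at $\xi=\infty$. When $\epsilon=\mu\ne0$ there is a node there. By (a) and (b), a nearby smooth curve has type (VI) or (VII), and Theorem \ref{thm:upper} excludes (VII). All entries of Table 1 that offer a choice are now accounted for.
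\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Theorems \ref{thm:upper} and \ref{thm:lower}. Parts (2) and (3) are Corollary \ref{cor:odd} and Theorem \ref{thm:clusters}. Part (4) is \cite[Thm.~1.1(5)]{ACDL} for odd $p$, and follows from Lemma \ref{lem:c} and Theorem \ref{thm:2K} for $p=2$. For (5), the number of components and the tame conductor exponent depend only on $T$. So it suffices to subtract \eqref{eq:ogg} for a curve of type $T$ over $\C((\pi))$ from \eqref{eq:ogg} for $C$.
\end{proof}

\section{Classification: wild reduction types and their invariants}\label{s:tables}

\subsection*{Table 1 (potential stable types for $p=2$)}
In row 13, $b$ is the number of $\cK_i$ of the form $\I_n$ and $f_1$ is the number of the form $\I_n^*$, with $n\ge1$. That row includes $t=-1$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
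\begin{tabular}{|r|p{7.9cm}|p{5.4cm}|}
\hline
&Families&Potential stable types\\\hline\hline
1&$\II$, $\IV$, $\V$, $\V^*$, $\VI$&(V)\\\hline
2&$\I^*_{0-0-0}$, $\VII$, $\VII^*$, $\VIII\hy1$, $\VIII\hy2$, $\VIII\hy3$, $\VIII\hy4$&(I), (V)\\\hline
3&$\III_l^*$&(I), (IV), (V)\\\hline
4&$\I^*_{l-0-0}$, $\II\hy\II_l^*$, $\II^*\hy\II_l^*$, $2\I_0\hy t$ $(t\ge1)$, $2\I_0^*\hy t$, $2\II\hy t$, $2\II^*\hy t$&(I), (II), (V), (VI)\\\hline
5&$\III\hy\II^*_l$, $\III^*\hy\II^*_l$, $2\III\hy t$, $2\III^*\hy t$&(I), (V), (VI)\\\hline
6&$2\IV\hy t$, $2\IV^*\hy t$&(V), (VI)\\\hline
7&$\I^*_{l-m-0}$&(V), (VI), (VII)\\\hline
8&$\I^*_{l-m-n}$, $\III_l$(p182), $2\I_m^*\hy t$&all seven\\\hline
9&$\III\hy\II_l$, $\III^*\hy\II_l$, $\II_{l-0}$&(VI)\\\hline
10&$\II_{l-m}$(p182)&(VI), (VII)\\\hline
11&$\II_{l-m}$(p183), $2\I_m\hy0$&(II), (IV), (VI)\\\hline
12&$2\I_m\hy t$ $(t\ge1)$&(II), (III), (IV), (VI), (VII)\\\hline
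13&$\cK_1\hy\cK_2\hy t$&separated, with between $b$ and $b+f_1$ nodal components\\\hline
14&$\I_{0-0-0}$, $\III$, $\IX\hy1$ to $\IX\hy4$, $\I_{l-0-0}$, $\IV\hy\II_l$, $\IV^*\hy\II_l$, $\I_{l-m-0}$, $\I_{l-m-n}$, $\III_l$(p184)&as tabulated\\\hline
\end{tabular}
\end{center}

\subsection*{Table 2 (exceptional potential stable types for $p=3$)}
The set $S(e)$ is defined in \S\ref{s:clusters}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Types&Potential stable types\\\hline\hline
$\III$, $\IV$, $\V$, $\V^*$&(V)\\\hline
$\IV\hy\II_l$, $\IV^*\hy\II_l$, $\II\hy\II^*_l$, $\II^*\hy\II^*_l$&(VI)\\\hline
$\III_l$(p184), $\III_l^*$&(I) occurs if and only if $l/3\in S(e)$\\
&(IV) occurs if and only if $l\ge4$\\
&(V) occurs if and only if $l<9e$\\\hline
\end{tabular}
\end{center}

\subsection*{Table 3 (values of $c=c(C)$ for $2\cK\hy t$ and $p=2$)}
Put $c'=t+2-c$ and $\cD=\{2,4,\dots,2e\}\cup\{2e+1\}$. For $e=\infty$, the set $\cD$ consists of the positive even integers and $\infty$. The values that occur are the integers $c\ge1$ that satisfy the stated condition. For $t\le1$ there may be none.

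\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
$\cK$&Condition\\\hline\hline
$\I_0$&$c'\in\cD$, or $c\le\min(c',2e+1)$\\\hline
multiplicative&$\min(c,c')\in\cD$, or $c=c'\le2e+1$\\\hline
additive&$c'\in\cD$, or $c<\min(c',2e+1)$\\\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{ACDL} E. Aylward, L. Cowland Kellock, V. Dokchitser, E. Lupoian, \emph{Reduction types of genus 2 curves}, arXiv:2607.07558.
\bibitem{BX} S. Bosch, X. Xarles, \emph{Component groups of N\'eron models via rigid uniformization}, Math. Ann. 306 (1996).
\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999).
\bibitem{CP} F. Catanese, R. Pignatelli, \emph{Fibrations of low genus, I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem{D1} T. Dokchitser, \emph{Models of curves over discrete valuation rings}, Duke Math. J. 170 (2021).
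\bibitem{D2} T. Dokchitser, \emph{A classification of reduction types of curves}, arXiv:2512.09082.
\bibitem{EHN} D. Eriksson, L. H. Halle, J. Nicaise, \emph{A logarithmic interpretation of Edixhoven's jumps for Jacobians}, Adv. Math. 279 (2015).
\bibitem{FY} L. Fiore, J. Yelton, \emph{Clusters and semistable models of hyperelliptic curves in the wild case}, arXiv:2207.12490.
\bibitem{Ho} E. Horikawa, \emph{On algebraic surfaces with pencils of curves of genus 2}, in Complex analysis and algebraic geometry, Iwanami Shoten, 1977.
\bibitem{Ig} J. Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. 72 (1960).
\bibitem{L1} Q. Liu, \emph{Courbes stables de genre 2 et leur sch\'ema de modules}, Math. Ann. 295 (1993), 201--222.
\bibitem{L2} Q. Liu, \emph{Mod\`eles minimaux des courbes de genre deux}, J. Reine Angew. Math. 453 (1994), 137--164.
\bibitem{L3} Q. Liu, \emph{Conducteur et discriminant minimal de courbes de genre 2}, Compositio Math. 94 (1994), 51--79.
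\bibitem{L4} Q. Liu, \emph{Minimal Weierstrass models and regular models of hyperelliptic curves}, arXiv:2603.19065.
\bibitem{Lo} D. Lorenzini, \emph{Models of curves and wild ramification}, Pure Appl. Math. Q. 6 (2010).
\bibitem{Mu} S. Muselli, \emph{Regular models of hyperelliptic curves}, arXiv:2206.10420.
\bibitem{NU} Y. Namikawa, K. Ueno, \emph{The complete classification of fibres in pencils of curves of genus two}, Manuscripta Math. 9 (1973).
\bibitem{OSr} A. Obus, P. Srinivasan, \emph{Conductor-discriminant inequality for hyperelliptic curves in odd residue characteristic}, arXiv:1910.02589.
\bibitem{OSu} O. Overkamp, T. Suzuki, \emph{Chai's conjectures on base change conductors}, arXiv:2310.01289.
\bibitem{S1} T. Saito, \emph{Vanishing cycles and geometry of curves over a discrete valuation ring}, Amer. J. Math. 109 (1987).
\bibitem{S2} T. Saito, \emph{Conductor, discriminant, and the Noether formula of arithmetic surfaces}, Duke Math. J. 57 (1988).
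\bibitem{Ta} J. Tate, \emph{Algorithm for determining the type of a singular fiber in an elliptic pencil}, in Modular functions of one variable IV, Lecture Notes in Math. 476, Springer, 1975.
\bibitem{Wa} A. Waeterschoot, \emph{The different for base change of arithmetic curves}, arXiv:2504.16543.
\end{thebibliography}

\end{document}
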